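\documentclass[amsmath,amssymb,prl,aps,twocolumn]{revtex4}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\begin{document}

\title{Observing the statistics of $N$ fermions with $O(\sqrt N)$ copies of a local process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Entangled photons can imitate $N$ fermions, or particles with any other exchange phase, if each photon is given its own copy of the process under study. Here we show that in local processes most of these copies are unnecessary. A gentle measurement of the input position of each photon identifies photons that can share a copy, and disturbs their interference only at second order. For every exchange phase and every linear process that mixes particles over a range $R$, $O(R\sqrt{N/\epsilon})$ copies then reproduce the complete $N$-fold detection statistics to total variation distance $\epsilon$. This is a quadratic saving for one-dimensional quantum walks of fixed duration, and for disordered walks of any duration. The input state is independent of the process, needs no post-selection, and can be generated with fewer quantum emitters than there are copies. We also prove that the saving is the largest possible: if photon counts are to be read as fermion occupations, the minimum number of copies is $\Theta(\min\{N,R\sqrt{N/\epsilon}\})$, whatever state of light is used.
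\end{abstract}

\maketitle

The interference of identical particles is governed by the symmetry of those degrees of freedom that take part in it. Two photons that meet at a beamsplitter normally leave together \cite{hom}, yet they leave separately, as fermions would, if their polarisation state is antisymmetric. Matthews \emph{et al.} \cite{matthews} turned this observation into a general method. They send an $N$-partite, $N$-level entangled state through $N$ copies of a mode transformation $A$, and a phase $\phi$ in the state selects bosonic, fermionic or intermediate statistics. Entanglement has been used in this way to study quantum walks \cite{matthews,sansoni,qiang21} and Anderson localisation \cite{crespi}, and the idea extends to other exchange symmetries \cite{tichy}. The copies may be separate circuits, or $N$ orthogonal internal states that one circuit treats identically. In either form their number grows in proportion to $N$.

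Here we show that $O(R\sqrt{N/\epsilon})$ copies suffice for every $\phi$, where $R$ measures how far $A$ mixes the particles and $\epsilon$ is the error in the full output distribution. To our knowledge, all earlier schemes with a process-independent input use $N$ copies. An exactly antisymmetric state requires that many \cite{shchesnovich}, and work on efficient preparation \cite{berry,piccolini} has kept this state as its target. Qiang \emph{et al.} \cite{qiang26} recently obtained three-particle statistics from two copies, but they compile entries of $A$ into the input state and repeat the experiment for each output port. It is well known that distant photons in a shallow circuit hardly interfere \cite{deshpande}, which suggests reusing copies. The obvious way of doing so fails: if the inputs are cut into groups of $k$, each antisymmetrised over the same $k$ copies, then a beamsplitter across any of the roughly $N/k$ boundaries violates Pauli exclusion with constant probability. Our approach replaces the boundaries by overlapping windows and lowers the error from order $N/k$ to order $N/k^2$.

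We introduce the idea for two particles, and then give the $N$-particle scheme and its error bound. After applying it to quantum walks, we show that its scaling in $N$, $R$ and $\epsilon$ is optimal for fermions. All results are analytical and assume ideal state preparation and detection.

\section*{Results}

Label the occupied input ports $j=1,\dots,N$, and let $A_{y,j}$ be the amplitude to go from $j$ to output port $y$. The $N$ columns of $A$ are orthonormal; loss is described by unobserved output ports. The state of Ref.~\cite{matthews} is
\begin{equation}
\ket{\psi_\phi}=\frac{1}{\sqrt{N!}}\sum_{\sigma\in S_N}e^{i\phi\tau(\sigma)}\ket{\sigma(1),\dots,\sigma(N)},
\label{psi}
\end{equation}
where photon $i$ enters port $\sigma(i)$ of copy $i$ and $\tau(\sigma)$ is the number of inversions of $\sigma$. Photon $i$ is found at $\mu_i$, for all $i$, with probability
\begin{equation}
P^\phi(\vec\mu)=\frac1{N!}\Big|\sum_{\sigma\in S_N}e^{i\phi\tau(\sigma)}\prod_{i=1}^N A_{\mu_i,\sigma(i)}\Big|^2 .
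\label{target}
\end{equation}
Discarding the labels $i$ gives the occupation statistics of bosons for $\phi=0$ and of fermions for $\phi=\pi$. We measure errors by the total variation distance $\Delta(P,P')=\frac12\sum|P-P'|$.

To quantify locality, give each output port any real coordinate $x_y$ and set
\begin{equation}
m_j=\sum_y|A_{y,j}|^2(x_y-j)^4,\qquad R^4=\frac1N\sum_jm_j .
\label{range}
\end{equation}
We call $R$ the \emph{range}. It counts roughly how many neighbours each particle mixes with. Every process has $R\le N$ for suitable coordinates, and no entry of $A$ is required to vanish.

\subsection*{Gentle localisation of two particles}

Fix an integer $h\ge1$. For each integer $f$ define the window function
\begin{equation}
u_f(x)=\begin{cases}\cos\dfrac{\pi(x-fh)}{2h},&|x-fh|<h,\\[1mm]0,&\text{otherwise.}\end{cases}
\end{equation}
Window $f$ contains $2h-1$ integers, and each point lies in at most two windows. The vector $u(x)=(u_f(x))_f$ has unit length and moves at speed $\pi/2h$, so
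\begin{equation}
0\le1-u(x)\cdot u(x')\le\frac{\pi^2(x-x')^2}{8h^2}.
\label{smooth}
\end{equation}
Partitions of unity of this kind are familiar from IMS localisation of Schr\"odinger operators \cite{simon}. We use them to define a non-destructive measurement on one photon, with Kraus operators $K_f=\sum_ju_f(j)\ket j\bra j$.

Apply it to both photons of $(\ket{j,l}+e^{i\phi}\ket{l,j})/\sqrt2$. Each photon is then known to lie in one window. Averaged over outcomes, the only effect on the state is to multiply the coherence between its two terms by
\begin{equation}
\big(u(j)\cdot u(l)\big)^2\ge1-\frac{\pi^2(j-l)^2}{4h^2}.
\end{equation}
Neighbouring particles therefore lose a fraction $O(h^{-2})$ of their interference. A measurement with sharp, randomly placed boundaries would cost a fraction of order $h^{-1}$.

\subsection*{Simulation of $N$-particle statistics}

The scheme uses $k=6h-3$ copies of $A$, labelled $(\alpha,r)$ with $\alpha\in\{0,1,2\}$ and $1\le r\le2h-1$. It has three steps.

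(i) Apply the window measurement to each photon of $\ket{\psi_\phi}$, and record the outcome $f_i$ for photon $i$. Every input port holds exactly one photon, so at most $2h-1$ photons share an outcome.

(ii) Give the photons in each window distinct numbers $r_i\le2h-1$, and send photon $i$ into copy $(f_i\bmod3,\,r_i)$.

(iii) Count photons at the outputs. For a photon at port $y$ of copy $(\alpha,r)$, let $d(y,\alpha)$ be the unique $f\equiv\alpha\pmod3$ with $-3h/2\le x_y-fh<3h/2$. Give it the label $i$ for which $(f_i,r_i)=(d(y,\alpha),r)$. A run in which some label is missing counts as an error.

Let $\tilde P^\phi$ be the distribution of the resulting list. Our main result is that, for every $A$, every $\phi$ and every choice of coordinates,
\begin{align}
\Delta(\tilde P^\phi,P^\phi)&\le\frac1{h^2}\Big[3.5\sum_j\sqrt{m_j}+16\Big(\sum_jm_j\Big)^{1/2}\Big]\label{main}\\
&\le\big(3.5N+16\sqrt N\big)\frac{R^2}{h^2}.\label{mainR}
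\end{align}
The first term bounds the disturbance caused by step (i), and the second bounds the effect of sharing copies (see Supplementary Information). The second line follows from the Cauchy--Schwarz inequality. Taking $h=\lceil R\sqrt{20N/\epsilon}\,\rceil$ gives error at most $\epsilon$ with $k=O(R\sqrt{N/\epsilon})$ for $R\ge1$.

Every outcome of step (i) is accepted, and the input depends only on $N$, $h$ and $\phi$. The coordinates $x_y$ enter only when labels are assigned. The same bound holds for the occupation statistics, which are read by adding the counts at each port over all copies, with no knowledge of $A$. The derivation uses only the fact that $\ket{\psi_\phi}$ is a superposition of permutations, so it also applies with any other coefficients in Eq.~(\ref{psi}).

It is not necessary to prepare $\ket{\psi_\phi}$ first. The result of steps (i) and (ii) can be emitted directly, one photon at a time, from $4h-2$ two-level systems (see Methods). Its entanglement across any cut of the row of input ports is therefore at most $4h-2$ ebits, whereas $\ket{\psi_\phi}$ has about $N$ ebits across the central cut.

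\subsection*{Quantum walks}

Consider a line of waveguides with particles launched at $\nu_1<\dots<\nu_N$. Choose $x_y$ by linear interpolation between the values $x_{\nu_j}=j$, and constant beyond the ends. Then $|x_y-j|\le|y-\nu_j|$, and $D$ layers of nearest-neighbour beamsplitters have $R\le D$. A continuous time walk of duration $T$, with couplings of modulus at most $C$ and arbitrary site potentials, has
\begin{equation}
R\le4(1+CT)
\label{walk}
\end{equation}
(see Supplementary Information). This includes the waveguide array of Ref.~\cite{matthews}. At fixed $CT$ and $\epsilon$, the $N$-particle version of that experiment needs $O(\sqrt N)$ copies.

Disorder removes the dependence on $T$. Take an infinite chain with constant coupling and independent, identically distributed site potentials whose density is bounded and compactly supported. There are then constants $c_0$ and $\xi$ such that $\mathbb E\sup_T|\bra ye^{-iHT}\ket{y'}|\le c_0e^{-|y-y'|/\xi}$ \cite{kunz}. Hence $\mathbb E\sup_Tm_j$ is bounded, and the mean error is $O(N/k^2)$ at all times.

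Local correlations are cheaper still. Suppose that only inputs in a set $J$ can reach a set $Y$ of outputs. The counts on $Y$ depend only on the corresponding rows of $A$, so they are unchanged if each input $j\notin J$ is redirected to a new port with coordinate $j$. Their error is thus bounded by Eq.~(\ref{main}) with both sums restricted to $J$. For a circuit of depth $D$ this is $O(|Y|D^3/k^2)$, independent of $N$.

\subsection*{Minimum number of copies}

Could a different state of light do better? Define a \emph{$k$-copy simulator} to be any state of the input ports of $k$ copies, chosen independently of $A$, whose total photon count at each output port is read as a fermion occupation. The state may be mixed or entangled with other systems, and may contain any number of photons.

We test it with $N\times N$ unitaries made of input phase shifts and one layer of balanced beamsplitters. Fermions fill all $N$ outputs with certainty, so the error is the probability of any other pattern. For $R\ge1$ and $k\le N/3$, every $k$-copy simulator has
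\begin{equation}
\Delta\ge1-\exp\Big(-c\,\frac{N\min\{R^2,k\}}{k^2}\Big),\qquad c=10^{-7},
\label{lower}
\end{equation}
on some such process of range at most $R$ (see Supplementary Information). The reason is frustration. Photons must be antisymmetric in every pair that might meet, and $k$ levels cannot achieve this throughout a connected group of $2k$ photons.

Suppose the error is at most $\epsilon\le1/2$ on all processes of range at most $R$. If $k\le N/3$, Eq.~(\ref{lower}) gives $cN\min\{R^2,k\}/k^2\le2\epsilon$, so $k\ge R\sqrt{cN/2\epsilon}$ or $k\ge cN$. Combining this with Eq.~(\ref{mainR}), and with the exact $N$-copy scheme, determines the minimum number of copies:
\begin{equation}
k_{\min}=\Theta\Big(\min\Big\{N,\;R\sqrt{N/\epsilon}\Big\}\Big).
\label{tight}
\end{equation}
The implied constants are absolute, for all $R\ge1$ and $0<\epsilon\le1/2$.

Two further bounds show that a restriction on the process is unavoidable. On a square lattice, single layers of nearest-neighbour beamsplitters already require $\Omega(N)$ copies. If all processes are allowed, every simulator with $k<N$ has worst-case error at least $1/9$. The $N$ copies of Ref.~\cite{matthews} are therefore exactly optimal for arbitrary processes at any smaller error.

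\section*{Discussion}

The number of copies needed to imitate fermions depends on how widely the particles mix. In a one-dimensional experiment of fixed range, a circuit that treats $k$ internal states identically can host of order $k^2$ simulated particles. The compression preserves the labelled distribution (\ref{target}) for every $\phi$, so it also applies to the anyonic sampling experiments of Ref.~\cite{qiang26} when their networks are local.

The saving is asymptotic. We have not optimised constants, and Eq.~(\ref{mainR}) gives $k<N$ only when $N$ is of order $10^2R^2/\epsilon$ or larger. Our lower bounds concern fermions and the direct reading of photon counts. They do not cover procedures that estimate $A$ and then compute its statistics. The optimal number of copies for $0<\phi<\pi$ remains open, as does the exact constant in Eq.~(\ref{tight}).

\section*{Methods}

We prepare the input by sequential emission from a small memory, in the manner of Ref.~\cite{schon}. Give each window a bank of $n=2h-1$ excited two-level emitters, and give each emitter an independent classical tag drawn uniformly from $[0,1]$. For $j=1,\dots,N$ apply the isometry
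\begin{equation}
\sum_f\frac{u_f(j)}{\sqrt{n_f}}\sum_{r\ \mathrm{excited}}e^{i\phi t_{f,r}}\,s^-_{f,r}\,a^\dagger_{j,(f\bmod3,\,r)} .
\label{emit}
\end{equation}
Here $s^-_{f,r}$ lowers emitter $r$ of bank $f$, and $a^\dagger$ creates a photon in port $j$ of the indicated copy. The numbers $n_f$ and $t_{f,r}$ are evaluated before the emission: $n_f$ counts excited emitters in bank $f$, and $t_{f,r}$ counts emitters in all banks that have already fired and have a larger tag. A bank is used at most $n$ times, so $n_f>0$ whenever $u_f(j)\ne0$. The map is an isometry because the photon's copy identifies its emitter.

Measure each bank when its window ends. In total $N$ emitters fire, say $p_f$ from bank $f$. Label them $i=1,\dots,N$ by increasing tag, and let $f_i$ be the bank of emitter $i$. The amplitude for emitter $i$ to have fired at step $\sigma(i)$, for all $i$, is
\begin{equation}
e^{i\phi\tau(\sigma)}\prod_iu_{f_i}(\sigma(i))\prod_f\sqrt{\frac{(n-p_f)!}{n!}} .
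\end{equation}
The last product does not depend on $\sigma$, so the conditional state is that of steps (i) and (ii). The record also has the correct distribution. In both procedures the $p_f$ are the totals of independent draws with probabilities $u_f(j)^2$, and given these totals $(f_1,\dots,f_N)$ is a uniformly random arrangement.

At most two windows are open at once, and finished banks affect later phases only through classical data. Two reusable banks therefore suffice, and the Schmidt rank between ports $\le j$ and ports $>j$ is at most $2^{2n}$. Each emission uses reversible counting and controlled rotations on a circuit of size polynomial in $h$, with work space that is returned to its initial state.

\section*{Supplementary Information}

\noindent\textbf{Perturbing the process.} Let $\ket\psi$ be a normalised superposition of the states $\ket{\sigma(1),\dots,\sigma(N)}$, and let $A$ and $B$ have operator norm at most one. We first show that
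\begin{equation}
\big\|(A^{\otimes N}-B^{\otimes N})\ket\psi\big\|\le\sqrt2\sum_j\big\|(A-B)\ket j\big\| .
\label{perturb}
\end{equation}

For $0\le s\le1$, the matrix $B_s=B+s(A-B)$ is a contraction. Write $(A-B)\ket j=\eta_j\ket{w_j}$ with $\eta_j\ge0$ and $\|w_j\|=1$. Let $\psi_{ij}=\bra j_i\ket\psi$ be the vector left after projecting photon $i$ onto port $j$, and put $\chi_{ij}=B_s^{\otimes(N-1)}\psi_{ij}$. Then
\begin{equation}
\frac{d}{ds}B_s^{\otimes N}\ket\psi=\sum_j\eta_jv_j,\qquad v_j=\sum_i\ket{w_j}_i\otimes\chi_{ij},
\end{equation}
and it suffices to prove $\|v_j\|^2\le2$.

Exactly one photon occupies port $j$, so the diagonal terms of $\|v_j\|^2$ sum to at most $\sum_i\|\psi_{ij}\|^2=1$. The cross term for $i\ne i'$ is the inner product of $\bra{w_j}_{i'}\chi_{ij}$ with $\bra{w_j}_i\chi_{i'j}$. With $w=B_s^\dagger w_j$, the cross terms therefore have total modulus at most
\begin{equation}
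\sum_{i\ne i'}\big\|\bra{w_j}_{i'}\chi_{ij}\big\|^2\le\sum_{i\ne i'}\big\|\bra w_{i'}\psi_{ij}\big\|^2 .
\end{equation}
The vectors $\bra l_{i'}\psi_{ij}$ for different $l$ are orthogonal, because the remaining photons occupy different sets of ports. Also $\sum_{i\ne i'}\|\bra l_{i'}\psi_{ij}\|^2$ equals one for $l\ne j$ and zero for $l=j$. The right-hand side is thus $\sum_{l\ne j}|\langle l|w\rangle|^2\le1$. Integrating over $s$ proves Eq.~(\ref{perturb}).
\medskip

\noindent\textbf{Error from the window measurement.} Let $P'$ be the distribution obtained by performing step (i) and then sending every photon through its own copy:
\begin{equation}
P'(\vec\mu)=\sum_{f_1,\dots,f_N}\Big|\bra{\vec\mu}\bigotimes_iAK_{f_i}\ket{\psi_\phi}\Big|^2 .
\end{equation}
For fixed $\vec\mu$, the numbers $\prod_iu_{f_i}(x_{\mu_i})$ form a unit vector indexed by $(f_1,\dots,f_N)$. The Cauchy--Schwarz inequality with this vector gives
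\begin{equation}
P'(\vec\mu)\ge\big|\bra{\vec\mu}B^{\otimes N}\ket{\psi_\phi}\big|^2,
\end{equation}
where $B_{y,j}=A_{y,j}\,u(x_y)\cdot u(j)$. This matrix is a contraction, since $B=U_{\rm out}^\dagger(A\otimes1)U_{\rm in}$ for the isometries $U_{\rm in}\ket j=\ket j\otimes u(j)$ and $U_{\rm out}\ket y=\ket y\otimes u(x_y)$.

Let $a_{\vec\mu}$ and $b_{\vec\mu}$ be the moduli of the amplitudes of $A^{\otimes N}\ket{\psi_\phi}$ and $B^{\otimes N}\ket{\psi_\phi}$, and write $z_+=\max\{z,0\}$. Then
\begin{align}
\Delta(P^\phi,P')&=\sum_{\vec\mu}(P^\phi-P')_+\le\sum_{\vec\mu}(a_{\vec\mu}^2-b_{\vec\mu}^2)_+\nonumber\\
&\le2\sum_{\vec\mu}a_{\vec\mu}|a_{\vec\mu}-b_{\vec\mu}|\nonumber\\
&\le2\big\|(A^{\otimes N}-B^{\otimes N})\ket{\psi_\phi}\big\| .
\end{align}
By Eq.~(\ref{smooth}), $\|(A-B)\ket j\|\le\pi^2\sqrt{m_j}/8h^2$. Equation~(\ref{perturb}) now yields
\begin{equation}
\Delta(P^\phi,P')\le\frac{\pi^2}{2\sqrt2\,h^2}\sum_j\sqrt{m_j}\le\frac{3.5}{h^2}\sum_j\sqrt{m_j}.
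\label{err1}
\end{equation}
\medskip

\noindent\textbf{Error from sharing copies.} Fix the record $(f_i,r_i)$, and regard the pair $(f,r)$ as an internal state of a photon. Let $\mathcal K_j$ be spanned by the modes $\ket{j,f,r}$ with $j$ in window $f$. The state after step (i) has one photon in each $\mathcal K_j$, and so is specified by a unit vector $\chi\in\bigotimes_j\mathcal K_j$. On $\bigoplus_j\mathcal K_j$ define two single-photon maps,
\begin{align}
V\ket{j,f,r}&=\sum_yA_{y,j}\ket{y,f,r},\\
W\ket{j,f,r}&=\sum_yA_{y,j}\ket{y,d(y,f\bmod3),r}.
\end{align}
The map $V$ describes separate copies, and photon counting after it gives $P'$ conditioned on the record. The map $W$ describes steps (ii) and (iii). Both are isometries. For $W$, this holds because $(j,f)\mapsto(j,f\bmod3)$ is injective on the allowed inputs and $(y,\alpha)\mapsto(y,d(y,\alpha))$ is injective on outputs.

Let $G=V^\dagger W$, with blocks $G_{lj}:\mathcal K_j\to\mathcal K_l$. By the bosonic commutation relations, the two $N$-photon output states have overlap
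\begin{equation}
F=\sum_{\sigma\in S_N}\bra\chi\bigotimes_jG_{\sigma(j)j}\ket\chi ,
\label{overlap}
\end{equation}
where the $j$th factor is mapped to the $\sigma(j)$th. Define
\begin{equation}
t_j=\sum_{y:\,|x_y-j|>h/2}|A_{y,j}|^2\le\frac{16m_j}{h^4},\qquad t=\sum_jt_j .
\end{equation}
If $j$ is in window $f$ and $|x_y-j|\le h/2$, then $d(y,f\bmod3)=f$. Hence $G_{jj}$ is diagonal with entries in $[1-t_j,1]$, and the identity permutation contributes at least $\prod_j(1-t_j)\ge1-t$ to $F$.

The operator $G$ conserves $\alpha=f\bmod3$ and acts trivially on $r$. It therefore reduces to three scalar contractions $G^\alpha$, each indexed by the ports that lie in a window of class $\alpha$. Their columns obey
\begin{equation}
\sum_{l\ne j}|G^\alpha_{lj}|^2\le1-(1-t_j)^2\le2t_j .
\end{equation}
Let $Z_{lj}=\|G_{lj}\|=\max_\alpha|G_{lj}^\alpha|$ for $l\ne j$, and $Z_{jj}=0$. Each port lies in at most two windows, so the Hilbert--Schmidt norm $z$ of $Z$ satisfies $z^2\le4t$.

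Suppose $t\le1/16$, so that $z\le1/2$. The term $\sigma$ of Eq.~(\ref{overlap}) has modulus at most the product, over the nontrivial cycles of $\sigma$, of the entries of $Z$ along each cycle. These weights, summed over all cycles of length $p\ge2$, total at most $\mathrm{tr}(Z^p)/p\le z^p/p$. Dropping the requirement that cycles be disjoint, the terms $\sigma\ne\mathrm{id}$ have total modulus at most
\begin{equation}
\exp\Big(\sum_{p\ge2}\frac{z^p}p\Big)-1=\frac{e^{-z}}{1-z}-1\le z^2\le4t .
\end{equation}
Thus $|F|\ge1-5t$, and the output states have trace distance $\sqrt{1-|F|^2}\le\sqrt{10t}\le4\sqrt t$. For $t>1/16$ the bound $4\sqrt t$ is trivial. Averaging over records gives
\begin{equation}
\Delta(P',\tilde P^\phi)\le4\sqrt t\le\frac{16}{h^2}\Big(\sum_jm_j\Big)^{1/2}.
\label{err2}
\end{equation}
Equations~(\ref{err1}) and (\ref{err2}) prove Eq.~(\ref{main}). Both estimates also hold for the port occupations, which are a function of the detection record whether or not the labelling succeeds.
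\medskip

\noindent\textbf{Range of a continuous time walk.} Let $H$ be tridiagonal, possibly time dependent, with $|H_{y,y+1}|\le C$. For a particle starting at $\nu$, put $X=\sum_ye^{\theta(y-\nu)}\ket y\bra y$. The matrix $X^{-1/2}[H,X]X^{-1/2}$ has only nearest-neighbour entries, of modulus at most $2C\sinh(|\theta|/2)$. Hence $d\langle X\rangle/dT\le4C\sinh(|\theta|/2)\langle X\rangle$. For $\theta=\pm1/(1+CT)$ this gives $\langle X\rangle\le e^{2.1}$ at time $T$. Since $z^4\le24\cosh z$,
\begin{equation}
m_j\le24e^{2.1}(1+CT)^4<256(1+CT)^4,
\end{equation}
which is Eq.~(\ref{walk}).
\medskip

\noindent\textbf{Frustration on a grid.} With one photon in each of $n$ ports, the copy indices span $(\mathbb C^k)^{\otimes n}$. Let $s_{jl}$ swap factors $j$ and $l$, and let $Q_{jl}=(1+s_{jl})/2$. A balanced beamsplitter between ports $j$ and $l$ gives one photon in each output with measurement operator $1-Q_{jl}$. For a layer of beamsplitters on a matching $M$, the corresponding operator is $\Pi_M=\prod_{e\in M}(1-Q_e)$. Sums of the $Q_e$ are the Hamiltonians of Quantum Max-$k$-Cut \cite{carlson}.

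Arrange $n=a\ell\ge2k$ ports in a grid with $a$ rows of length $\ell\le a$. Split its edges into four matchings, with projectors $\Pi_1,\dots,\Pi_4$. We claim that every unit vector $\chi$ obeys
\begin{equation}
\delta:=\sum_{g=1}^4\bra\chi(1-\Pi_g)\ket\chi\ge\frac{\ell}{9280\,a}.
\label{grid}
\end{equation}

First consider all pairs. With $E_{pq}=\sum_j\ket p\bra q_j$,
\begin{equation}
\sum_{j\ne l}s_{jl}+nk=\sum_{p,q=1}^kE_{pq}E_{pq}^\dagger\ge\sum_pE_{pp}^2\ge\frac{n^2}k\ge n .
\end{equation}
It follows that $\sum_{j<l}Q_{jl}\ge n(n-k)/4\ge n^2/8$.

Next compare all pairs with grid edges, using the path method of Ref.~\cite{diaconis}. Join $j$ to $l$ by moving along the row of $j$ and then along the column of $l$. If this path has $p\le2a$ edges, then $-s_{jl}$ is a product of $2p-1$ operators $-s_e$, with each edge used at most twice. The triangle inequality gives $\|Q_{jl}\chi\|\le2\sum_{e\in\rm path}\|Q_e\chi\|$, and hence
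\begin{equation}
\|Q_{jl}\chi\|^2\le8a\sum_{e\in\rm path}\|Q_e\chi\|^2 .
\end{equation}
A horizontal edge is used only by paths that start in its row, and a vertical edge only by paths that end in its column. Each edge is therefore used at most $an$ times. Summing over pairs gives $n^2/8\le8a^2n\sum_e\|Q_e\chi\|^2$ for every unit vector $\chi$, that is,
\begin{equation}
\sum_eQ_e\ge E_0:=\frac{\ell}{64a}.
\end{equation}

Finally we use two published inequalities. The detectability lemma \cite{aalv}, in the form proved in Ref.~\cite{aav}, concerns projectors $Q_e$ that each commute with all but $g_0$ others. It states that a nonzero vector $\zeta=\prod_e(1-Q_e)\chi$, with the product in any order, satisfies $\|\zeta\|^2\le(1+E/g_0^2)^{-1}$, where $E=\bra\zeta\sum_eQ_e\ket\zeta/\|\zeta\|^2$. Gao's union bound \cite{gao} states that $\|\Pi_p\cdots\Pi_1\chi\|^2\ge1-4\sum_g\bra\chi(1-\Pi_g)\ket\chi$ for any projectors $\Pi_g$. Apply both to $\zeta=\Pi_4\Pi_3\Pi_2\Pi_1\chi$, with $g_0=6$ and $E\ge E_0$. Since $E_0\le1/64$,
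\begin{equation}
\delta\ge\frac{E_0}{4(36+E_0)}\ge\frac{E_0}{145},
\end{equation}
which is Eq.~(\ref{grid}).
\medskip

\noindent\textbf{Lower bound at fixed range.} Let $R\ge1$ and $k\le N/3$. Set $\ell=\lfloor\min\{R,\sqrt k\}\rfloor$ and $a=\lceil2k/\ell\rceil$, so that $\ell\le a$ and $2k\le n=a\ell\le3k$. The ports contain $\lfloor N/n\rfloor\ge N/6k$ disjoint blocks of $n$ consecutive ports. Arrange each block row by row as a grid. Its edges join ports at distance $1$ or $\ell$, so any layer of beamsplitters on these edges has range at most $R$.

Choose a random process as follows. Apply an independent uniform phase to each input port. Then, independently in each block, apply one of the four layers or the identity, each with probability $1/5$.

Let $T_B$ be the averaged measurement operator for finding exactly one photon at every output of block $B$. It acts on the full Fock space of that block. The random phases make it block diagonal in the input occupation pattern. On the pattern $(1,\dots,1)$ it equals $(1+\sum_g\Pi_g)/5$. On every other pattern the identity option fails, so $T_B\le4/5$ there. By Eq.~(\ref{grid}),
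\begin{equation}
\|T_B\|\le1-\gamma,\qquad\gamma=\frac{\ell}{46400\,a}\ge\frac{\min\{R^2,k\}}{556800\,k},
\end{equation}
where we used $a\le3k/\ell$ and $\ell^2\ge\min\{R^2,k\}/4$.

For any input state, the average probability that all blocks give the fermionic pattern is at most $\|\bigotimes_BT_B\|\le e^{-\gamma N/6k}$. Some process in the ensemble does no better than the average, which proves Eq.~(\ref{lower}).

On a $\sqrt N\times\sqrt N$ lattice with $k\le N/6$, use square blocks with $a=\ell=\lceil\sqrt{2k}\rceil$. There are $\Omega(N/k)$ of them and $\gamma=1/46400$. The fermionic pattern then has probability $e^{-\Omega(N/k)}$, so error at most $1/2$ requires $k=\Omega(N)$.
\medskip

\noindent\textbf{Lower bound for arbitrary processes.} Suppose that $k<N$ and that the error is at most $\epsilon<1$ for every layer of balanced beamsplitters with input phases. Let $p$ be the probability of the input pattern $(1,\dots,1)$, and let $\chi$ purify the normalised state in that sector. The identity process gives $p\ge1-\epsilon$. Averaging over input phases gives $p\|(1-\Pi_M)\chi\|^2\le\epsilon$ for every matching $M$.

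If $\sigma$ is the involution that swaps the pairs of $M$, then $\mathrm{sgn}(\sigma)\sigma$ acts as the identity on the range of $\Pi_M$. Hence $\|(\mathrm{sgn}(\sigma)\sigma-1)\chi\|\le2\sqrt{\epsilon/p}$. Every permutation is a product of two involutions, so for all $\sigma\in S_N$,
\begin{equation}
\|(\mathrm{sgn}(\sigma)\sigma-1)\chi\|^2\le16\epsilon/p .
\end{equation}
The antisymmetriser vanishes on $(\mathbb C^k)^{\otimes N}$ when $k<N$, so the left-hand side averages to $2$ over $S_N$. Therefore $8\epsilon\ge p\ge1-\epsilon$, and $\epsilon\ge1/9$.

\end{document}
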